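\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Low}{\mathcal{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\nn}{\mathsf{n}}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\SYT}{SYT}

\title[The $t$-analogue of the refined Littlewood-Richardson rule]{An elementary proof of the $t$-analogue of the refined Littlewood-Richardson rule}
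\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2026, Du, Jin and Lin expanded the product of a $t$-Demazure atom $\E_\gamma(t)$ and a Hall-Littlewood polynomial $P_\lambda(t)$ in $t$-Demazure atoms. Their coefficients are $\NN[t,1-t]$-positive sums over standard Young tableaux, and at $t=0$ they give the rule of Haglund, Luoto, Mason and van Willigenburg. Their proof rests on two substantial theorems about LLT polynomials.

We give a self-contained proof by linear algebra. Up to a power of $q$, each coefficient at $t=1/q$ counts the stable subspaces of a nilpotent operator over $\FF_q$ that have prescribed pivots and Jordan type. Choosing a basis of such a subspace one vector at a time produces the tableaux together with their weights.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Littlewood-Richardson rule describes the coefficients in $s_\mu s_\lambda=\sum_\nu c_{\mu\lambda}^{\nu}s_\nu$ by counting tableaux. A Schur polynomial is a sum of Demazure atoms $\A_\gamma$, and Haglund, Luoto, Mason and van Willigenburg showed that the rule can be refined accordingly.

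\begin{theorem}[{\cite[Theorem 4.1]{HLMvW}}]\label{T:HLMvW}
Let $\gamma\in\NN^n$ and let $\lambda$ be a partition with at most $n$ parts. The coefficient of $\A_\eta$ in $\A_\gamma s_\lambda$ is the number of Littlewood-Richardson skew skyline tableaux of shape $\eta/\gamma$ and filling type $\lambda^r$.
\end{theorem}

The $t$-Demazure atom $\E_\gamma(t)$ and the Hall-Littlewood polynomial $P_\lambda(t)$ specialize to $\A_\gamma$ and $s_\lambda$ at $t=0$. Our aim is a short proof of the following theorem of Du, Jin and Lin, whose notation is explained in Section \ref{S:2}.

\begin{theorem}[{\cite[Theorem 1.3]{DJL}}]\label{T:main}
Let $\gamma\in\NN^n$ and let $\lambda$ be a partition with at most $n$ parts. Then $\E_\gamma(t)P_\lambda(t)=\sum_{\eta\ge\gamma}a_{\gamma\lambda}^{\eta}(t)\,\E_\eta(t)$, where $|\eta|=|\gamma|+|\lambda|$ and
\begin{equation}\label{E:main}
a_{\gamma\lambda}^{\eta}(t)=\sum_{T\in\SYT(\lambda';\eta,\gamma)}
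t^{\inv^*(T)+h-m}(1-t)^{\beta^*(T)}\prod_{j\in\Low(T)\setminus\alpha^*(T)}[\arm^*_j(T)+1]_t .
\end{equation}
Every summand lies in $\NN[t,1-t]$, and setting $t=0$ yields Theorem \ref{T:HLMvW}.
\end{theorem}

The proof in \cite{DJL} is the only earlier one that we know. It uses a theorem of Blasiak, Haiman, Morse, Pun and Seelinger \cite[Corollary 6.5.8]{BHMPS} to identify $a_{\gamma\lambda}^\eta(t)$, up to a power of $t$, with a $q$-Whittaker coefficient of a vertical-strip LLT polynomial. It then passes to unicellular LLT polynomials by inclusion-exclusion and applies the tableau formula of \cite[Theorem 4.1]{GMRWW} and \cite[Proposition 5.1]{BB}, which was derived there from the $\mathbb{A}_{q,t}$ algebra and Macdonald polynomials.

We use none of these results. From the polynomials $\E_\gamma(t)$ we need only a Pieri rule and the decomposition of $P_\lambda(t)$ into atoms, and both follow from the definitions in a few lines. The rest is a direct count, which also gives the coefficients a meaning. Let $M_\eta$ be the $\FF_q$-vector space whose basis is the set of boxes of $\eta$. Call the last box that occurs in a nonzero vector, in column reading order, its pivot, and put $\nn(\eta)=\sum_{i<j}\min(\eta_i,\eta_j)$.

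\begin{theorem}\label{T:count}
Let $z$ be the operator on $M_\eta$ that moves each box one step to the right and kills the last box of each row. The number of $z$-stable subspaces of $M_\eta$ with Jordan type $\lambda$ and pivot set $\dg(\eta/\gamma)$ is
\[
q^{\nn(\eta)-\nn(\gamma)-\nn(\lambda)}\,a_{\gamma\lambda}^{\eta}(1/q).
\]
\end{theorem}

The ideas that we combine are classical. Theorem \ref{T:count} refines the relation between Hall polynomials and Hall-Littlewood polynomials \cite[III (3.4)]{Mac}, and is in keeping with the known $p$-adic interpretation of non-symmetric Hall-Littlewood polynomials \cite{Ion}. The triangularity argument in subsection \ref{ss:end} is the one used for the Hall algebra in \cite[II (2.3)]{Mac}, and counting submodules by echelon forms goes back to Birkhoff \cite{Bir}. Following the Jordan type of a triangular matrix as columns are added is the method of Kirillov \cite{Kir} and Borodin \cite{Bor}. The closest enumerative result is the tableau formula of Bardestani, Mallahi-Karai, Ram and Salmasian \cite{BMRS} for Jordan types in ad-nilpotent ideals. It corresponds to the case of Proposition \ref{P:count} in which $\eta/\gamma$ has at most one box in each row. Gagnon \cite{Gag} had earlier related these ideals to LLT polynomials. No theorem from these works is assumed below.

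Section \ref{S:2} contains the definitions and the Pieri rule. We prove \eqref{E:main} and Theorem \ref{T:count} in Section \ref{S:3}, treat positivity and the case $t=0$ in Section \ref{S:4}, and end with two remarks in Section \ref{S:5}.

\section{Background and Preliminaries}\label{S:2}

The letters $\gamma,\delta,\eta$ stand for elements of $\NN^n$, and $\gamma\le\eta$ means $\gamma_i\le\eta_i$ for all $i$. We write $\lambda(\gamma)$ for the decreasing rearrangement of $\gamma$, $\lambda'$ for the conjugate of a partition $\lambda$, and $[k]_t=(1-t^k)/(1-t)$. The indicator of a statement $A$ is $\chi(A)$. For a partition, $\nn(\lambda)=\sum_i(i-1)\lambda_i$.

\subsection{Polynomials}
Let $s_i$ exchange $x_i$ and $x_{i+1}$. The \emph{Demazure-Lusztig operators}
\[
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1)\qquad(1\le i<n)
\]
satisfy the braid relations, so any reduced word for $w\in\mathfrak S_n$ defines the same product $T_w$. The operator $T_i$ commutes with multiplication by $s_i$-invariant polynomials, and $T_i1=t$, $T_ix_i=x_{i+1}$.

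\begin{definition}[$t$-Demazure atoms and Hall-Littlewood polynomials]
Let $\mathfrak S_n$ act on $\NN^n$ by permuting positions, and let $w_\gamma$ be the shortest permutation that carries $\lambda(\gamma)$ to $\gamma$. Set
\[
\E_\gamma=\E_\gamma(t)=T_{w_\gamma}x^{\lambda(\gamma)},\qquad
P_\lambda=P_\lambda(t)=\frac{1}{v_\lambda(t)}\sum_{w\in\mathfrak S_n}T_wx^\lambda,\quad\text{where}\quad v_\lambda(t)=\sum_{u\lambda=\lambda}t^{\ell(u)} .
\]
\end{definition}

The $\E_\gamma$ form a basis of $\mathbb Q(t)[x_1,\dots,x_n]$; this is needed only to speak of \emph{the} coefficients $a_{\gamma\lambda}^\eta(t)$. If $w\lambda=\gamma$, then $w=w_\gamma u$ with $u\lambda=\lambda$ and $\ell(w)=\ell(w_\gamma)+\ell(u)$. Hence
\begin{equation}\label{E:Tw}
T_wx^\lambda=t^{\ell(w)-\ell(w_\gamma)}\E_\gamma,
\end{equation}
and summing over $w$ gives the well-known decomposition
\begin{equation}\label{E:PE}
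P_\lambda=\sum_{\lambda(\eta)=\lambda}\E_\eta .
\end{equation}
The permutation $w_\gamma$ keeps equal parts in order and has length $\#\{i<j:\gamma_i<\gamma_j\}$. If $\gamma_i\ge\gamma_{i+1}$, then $s_iw_\gamma$ is longer than $w_\gamma$, so \eqref{E:Tw} also gives
\begin{equation}\label{E:TE}
T_i\E_\gamma=t^{\chi(\gamma_i=\gamma_{i+1})}\E_{s_i\gamma}\qquad(\gamma_i\ge\gamma_{i+1}).
\end{equation}

Let $e_r$ be the elementary symmetric polynomial, and let $\mathbf 1_I\in\NN^n$ be the indicator vector of $I\subseteq\{1,\dots,n\}$. Pieri rules for general non-symmetric Macdonald polynomials can be found in \cite{Bar,Yip}; the case that we need is much easier.

\begin{lemma}[Pieri rule]\label{L:pieri}
For all $\gamma$ and $r$,
\[
e_r\E_\gamma=\sum_{|I|=r}t^{\varepsilon(\gamma,I)}\E_{\gamma+\mathbf 1_I},\qquad
\varepsilon(\gamma,I)=\#\{i<j: i\in I,\ j\notin I,\ \gamma_i+1=\gamma_j\}.
\]
\end{lemma}

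\begin{proof}
Write $\eta=\gamma+\mathbf 1_I$. If $\gamma$ is a partition, then $\varepsilon(\gamma,I)=0$ and $\eta_j\le\eta_i+1$ for all $i<j$. So $\eta$ is reached from $\lambda(\eta)$ by repeatedly swapping adjacent parts of the form $(a+1,a)$. By \eqref{E:TE} and $T_ix_i=x_{i+1}$ we get $\E_\eta=x^\eta$, and the rule holds.

It remains to pass from $\gamma$ to $s_i\gamma$ when $\gamma_i>\gamma_{i+1}$. Apply $T_i$ to the rule for $\gamma$. Since $\eta_i\ge\eta_{i+1}$ for every $I$, equation \eqref{E:TE} gives
\[
e_r\E_{s_i\gamma}=\sum_{|I|=r}t^{\varepsilon(\gamma,I)+\chi(\eta_i=\eta_{i+1})}\E_{s_i\gamma+\mathbf 1_{s_iI}} .
\]
The exponent equals $\varepsilon(s_i\gamma,s_iI)$. Indeed, the pair $(i,i+1)$ is never counted in $\varepsilon(\gamma,I)$, it is counted in $\varepsilon(s_i\gamma,s_iI)$ exactly when $\eta_i=\eta_{i+1}$, and $s_i$ matches up all other pairs.
\end{proof}

\subsection{Skyline diagrams}
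A \emph{box} is a pair $(i,k)$, with row $1\le i\le n$ counted from the top and column $k\ge1$ counted from the left. The diagram $\dg(\eta)$ consists of the boxes with $k\le\eta_i$. For $\gamma\le\eta$, the elements of $\dg(\eta/\gamma)=\dg(\eta)\setminus\dg(\gamma)$ are called \emph{ordinary}.

All boxes are totally ordered by the \emph{column reading order}: $(i,k)\prec(j,l)$ if $k>l$, or if $k=l$ and $i<j$. The right neighbour of $v=(i,k)$ is $v^+=(i,k+1)$. Note that $v^+\prec v$, and that $u\prec v$ if and only if $u^+\prec v^+$. We list the ordinary boxes as $v_1\prec\dots\prec v_N$.

\begin{definition}[Attacking pairs]
Two ordinary boxes $u\prec v$ \emph{attack} if $v^+\prec u$. Thus the attacking pairs have the form $\{(i,k),(j,k)\}$ or $\{(i,k),(j,k+1)\}$ with $i<j$. Let $m$ be their number, and let $h$ be the size of
\[
H=\{(i,j,k): i<j,\ \gamma_i<k\le\eta_i,\ \gamma_j\le k\le\eta_j\}.
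\]
\end{definition}

Suppose that $\eta=\gamma+\mathbf 1_I$. Rows $i<j$ contribute one element to $H$ if $i\in I$ and $\gamma_j\le\gamma_i+1\le\eta_j$, and none otherwise. For $j\in I$, this condition says that the ordinary boxes of the two rows attack. For $j\notin I$, it says that $(i,j)$ is counted by $\varepsilon(\gamma,I)$. Therefore
\begin{equation}\label{E:eps}
h-m=\varepsilon(\gamma,I)\qquad\text{if }\eta=\gamma+\mathbf 1_I .
\end{equation}

Return to general $\gamma\le\eta$, and let $p(j)$ be the number of ordinary boxes $u\preceq v_j^+$. For $i<j$, the boxes $v_i$ and $v_j$ attack exactly when $i>p(j)$. Call $j$ \emph{linked} if $v_j^+$ is ordinary. In that case $v_j^+=v_{p(j)}$, and otherwise $v_j^+\notin\dg(\eta)$.

\subsection{Tableaux and their weights}
Let $T$ be a standard Young tableau with $N$ entries, in English notation, and let $\row(j)$ and $\col(j)$ locate the entry $j$. Put
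\[
\rho_j=\begin{cases}\row(p(j))&\text{if $j$ is linked},\\ 0&\text{otherwise.}\end{cases}
\]
The following definition is that of \cite{DJL}, written in terms of $p(j)$.

\begin{definition}[Statistics on tableaux]\label{D:stat}
The set $\SYT(\lambda';\eta,\gamma)$ consists of the standard Young tableaux $T$ of shape $\lambda'$ such that
\begin{enumerate}
\item $\col(i)\ne\col(j)$ whenever $p(j)<i<j$;
\item $\row(j)>\rho_j$ for all $j$.
\end{enumerate}
For such $T$, let $\Low(T)=\{j:\row(j)>1\}$ and
\begin{align*}
\inv^*(T)&=\#\{(i,j): p(j)<i<j,\ \row(i)<\row(j)\},\\
\arm_j^*(T)&=\#\{i\le p(j): \row(i)=\row(j)-1,\ \col(i)>\col(j)\},\\
\gamma^*(T)&=\{j\text{ linked}: \col(p(j))=\col(j)\},\\
\alpha^*(T)&=\{j\text{ linked}: \row(p(j))=\row(j)-1,\ \col(p(j))>\col(j)\},\\
\beta^*(T)&=\#\Low(T)-\#\gamma^*(T)-\#\alpha^*(T).
\end{align*}
\end{definition}

Condition (1) says that the entry directly above each $j\in\Low(T)$ is at most $p(j)$. With $r=\row(j)$, this holds exactly when the number
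\begin{equation}\label{E:arm}
\#\{i\le p(j):\row(i)=r-1\}-\#\{i<j:\row(i)=r\}
\end{equation}
is positive, and this number is then $\arm_j^*(T)+1$.

\begin{lemma}\label{L:wt}
We have $\beta^*(T)\ge0$, and the summand of $T$ in \eqref{E:main} equals
\[
\wt(T)=t^{\inv^*(T)+h-m}\prod_{j:\ \row(j)>\rho_j+1}\bigl(1-t^{\arm_j^*(T)+1}\bigr).
\]
\end{lemma}

\begin{proof}
Let $j$ be linked, and recall that the entry directly above $j$ is at most $p(j)$. If $j\in\gamma^*(T)$, that entry must be $p(j)$, so $\row(j)=\rho_j+1$ and $\arm_j^*(T)=0$. Conversely, $\row(j)=\rho_j+1$ forces $\col(p(j))\ge\col(j)$. Hence $\Low(T)$ is the disjoint union of $\gamma^*(T)$, $\alpha^*(T)$ and $\{j:\row(j)>\rho_j+1\}$. The last set has $\beta^*(T)$ elements, and the elements of $\gamma^*(T)$ contribute $[1]_t=1$.
\end{proof}

\section{Proof of Theorem \ref{T:main}, Part I}\label{S:3}

In this section $q$ is a prime power and $t=1/q$. We first show that the tableau sum counts stable subspaces, and then that these counts describe multiplication by $P_\lambda$.

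\subsection{Pivots and shifts}
Let $M=M_\eta$ be the $\FF_q$-vector space with basis $\dg(\eta)$. When used as a vector, a box outside $\dg(\eta)$ means $0$. For any box $u$, let $M_{\prec u}$ be the span of the boxes of $\dg(\eta)$ that precede $u$. The \emph{pivot} of a nonzero vector is the last box that occurs in it. The \emph{pivot set} of a subspace $S$ consists of the pivots of its nonzero vectors, and has $\dim S$ elements.

In order to pass to quotients, we allow slightly more general operators than the one in Theorem \ref{T:count}.

\begin{definition}[Shift]
A \emph{shift} on $M_\eta$ is a linear operator $z$ such that $zv\in v^++M_{\prec v^+}$ for every $v\in\dg(\eta)$. The \emph{standard shift} is $zv=v^+$. A shift is nilpotent. A subspace $S$ is \emph{stable} if $zS\subseteq S$, and its \emph{type} is the partition formed by the sizes of the Jordan blocks of $z$ on $S$.
\end{definition}

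\begin{lemma}\label{L:shift}
Let $z$ be a shift on $M_\eta$, and let $S$ be a stable subspace.
\begin{enumerate}
\item[(a)] We have $zM_{\prec v}=M_{\prec v^+}$ for every $v\in\dg(\eta)$.
\item[(b)] The pivot set of $S$ is $\dg(\eta/\delta)$ for some $\delta\le\eta$.
\item[(c)] Under the resulting identification $M_\eta/S\cong M_\delta$, the operator induced by $z$ is a shift. The pivot set of any subspace $S'\supseteq S$ is the disjoint union of those of $S$ and $S'/S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $zM_{\prec v}\subseteq M_{\prec v^+}$. Each box of $\dg(\eta)$ before $v^+$ equals $u^+$ for some $u\prec v$ in $\dg(\eta)$, and is the pivot of $zu$. So the two spaces have the same dimension.

(b) If $y\in S$ has pivot $v$ and $v^+\in\dg(\eta)$, then $zy\in S$ has pivot $v^+$.

(c) We have $M_\eta=S\oplus M_\delta$. Let $\pi$ be the projection onto $M_\delta$. It fixes the boxes of $\dg(\delta)$, and by Gaussian elimination it sends each other box of $\dg(\eta)$ to a combination of earlier boxes of $\dg(\delta)$. Hence $\pi z$ is a shift on $M_\delta$. Finally, $S'=S\oplus\pi S'$, and the pivot sets of the two summands are disjoint and have $\dim S'$ elements in total.
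\end{proof}

\subsection{Counting stable subspaces}

\begin{proposition}\label{P:count}
Let $\gamma\le\eta$, let $\lambda$ be any partition of $N=|\eta|-|\gamma|$, and let $z$ be any shift on $M_\eta$. The number of stable subspaces with type $\lambda$ and pivot set $\dg(\eta/\gamma)$ is
\begin{equation}\label{E:g}
g_{\gamma\lambda}^{\eta}=q^{\nn(\eta)-\nn(\gamma)-\nn(\lambda)}\sum_{T\in\SYT(\lambda';\eta,\gamma)}\wt(T).
\end{equation}
In particular, it does not depend on $z$.
\end{proposition}

\begin{proof}
\emph{Step 1: choosing a basis.}
Take vectors $y_j\in v_j+M_{\prec v_j}$ for $1\le j\le N$, and let $U_j$ be the span of $y_1,\dots,y_j$. Call $(y_1,\dots,y_N)$ a \emph{frame} if $U_N$ is stable. A frame spans a stable subspace with pivot set $\dg(\eta/\gamma)$, and each such subspace has exactly $\prod_jq^{j-1}$ frames.

The space $U_N\cap M_{\prec u}$ is spanned by the $y_i$ with $v_i\prec u$. Since $zy_j\in v_j^++M_{\prec v_j^+}$, we have a frame if and only if, for every $j$,
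\[
zy_j\in W_j:=\begin{cases}y_{p(j)}+U_{p(j)-1}&\text{if $j$ is linked},\\ U_{p(j)}&\text{otherwise.}\end{cases}
\]
The set $W_j$ depends only on $y_1,\dots,y_{j-1}$ and lies in $v_j^++M_{\prec v_j^+}$. By Lemma \ref{L:shift}(a), each of its elements has exactly $|M_{\prec v_j}|/|M_{\prec v_j^+}|$ preimages in $v_j+M_{\prec v_j}$. Also, $\log_q|W_j|$ is the number of ordinary boxes before $v_j^+$. So, whatever the earlier choices, there are $q^{j-1+d_j}$ choices for $y_j$, where
\[
d_j=\#\{u\in\dg(\gamma): v_j^+\prec u\prec v_j\}.
\]
This has two consequences. First, in a uniformly random frame, $zy_j$ is uniform on $W_j$ given $y_1,\dots,y_{j-1}$. Second, there are $q^d$ stable subspaces with pivot set $\dg(\eta/\gamma)$, where
\begin{equation}\label{E:d}
d=\sum_jd_j=\nn(\eta)-\nn(\gamma)-h .
\end{equation}
To check the last equality, note that $\nn(\eta)-\nn(\gamma)$ counts the pairs of boxes $(i,k),(j,k)$ of $\dg(\eta)$ with $i<j$ that are not both in $\dg(\gamma)$. Those with $k\le\gamma_i$ correspond to an ordinary box $(j,k)$ and a box $(i,k)\in\dg(\gamma)$. Those with $\gamma_i<k<\gamma_j$ correspond to an ordinary box $(i,k)$ and a box $(j,k+1)\in\dg(\gamma)$. These two kinds together are counted by $d$, and the remaining pairs are indexed by $H$.

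\smallskip
\emph{Step 2: the tableau of a frame.}
Every $U_j$ is stable. Let $r_j\ge1$ be the least $r$ with $z^ry_j\in z^rU_{j-1}$. Since $z^rU_j=z^rU_{j-1}+\FF_q\,z^ry_j$, we have
\begin{equation}\label{E:rank}
\dim z^rU_j=\#\{i\le j: r_i>r\}\qquad(r\ge0).
\end{equation}
Thus $\#\{i\le j:r_i=r\}=\dim z^{r-1}U_j-\dim z^rU_j$ is the number of Jordan blocks of size at least $r$ in $U_j$. Appending $j$ to row $r_j$ for $j=1,\dots,N$ therefore builds a standard Young tableau, whose shape is conjugate to the type of $U_N$.

\smallskip
\emph{Step 3: the row of the next entry.}
Fix $y_1,\dots,y_{j-1}$, which determine $\rho_j$, and write $p=p(j)$. The space $zU_{j-1}$ lies in $U_{j-1}\cap M_{\prec v_j^+}$, which is $U_{p-1}$ if $j$ is linked and $U_p$ otherwise. For $r\ge1$, let
\[
K_r=\{w\in U_p: z^{r-1}w\in z^rU_{j-1}\}.
\]
Then $K_1\subseteq K_2\subseteq\cdots$, and $r_j\le r$ if and only if $zy_j\in K_r$. Since $U_p/K_r\cong z^{r-1}U_p/z^rU_{j-1}$, equation \eqref{E:rank} shows that the codimension of $K_r$ in $U_p$ is
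\begin{equation}\label{E:c}
c_r=\#\{i\le p: r_i\ge r\}-\#\{i<j: r_i>r\}.
\end{equation}

If $j$ is not linked, then $zy_j$ is uniform on $U_p$, so $r_j\le r$ with probability $t^{c_r}$. If $j$ is linked, then $z^rU_{j-1}\subseteq z^{r-1}U_{p-1}$. So $W_j=y_p+U_{p-1}$ meets $K_r$ if and only if $z^{r-1}y_p\in z^{r-1}U_{p-1}$, that is, $r>r_p=\rho_j$. When it does, $|W_j\cap K_r|=|K_r|/q$ and $|W_j|=|U_p|/q$, so the probability is again $t^{c_r}$. Taking differences, we obtain in both cases
\begin{equation}\label{E:prob}
\Pr(r_j=r\mid y_1,\dots,y_{j-1})=
\begin{cases}
0& r\le\rho_j,\\
t^{c_r}& r=\rho_j+1,\\
t^{c_r}(1-t^{c_{r-1}-c_r})& r>\rho_j+1 .
\end{cases}
\end{equation}
These probabilities depend only on $r_1,\dots,r_{j-1}$.

\smallskip
\emph{Step 4: multiplying the probabilities.}
By \eqref{E:c}, the difference $c_{r-1}-c_r$ is the number \eqref{E:arm}. If $r_j=r>1$, then $zy_j\in K_r\setminus K_{r-1}$, so this number is positive. Hence the tableau of a frame satisfies condition (1) of Definition \ref{D:stat}. By \eqref{E:prob}, it also satisfies (2).

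Now let $T\in\SYT(\lambda';\eta,\gamma)$. If $r_i=\row(i)$ for all $i<j$ and $r=\row(j)$, then \eqref{E:c} can be rewritten as
\[
c_r=(\col(j)-1)-\#\{i: p(j)<i<j,\ \row(i)\ge\row(j)\}.
\]
Summed over $j$, this gives $\nn(\lambda)-(m-\inv^*(T))$. By \eqref{E:prob} and Lemma \ref{L:wt}, a random frame has tableau $T$ with probability $t^{\nn(\lambda)-h}\wt(T)$. Summing over $T$ and multiplying by the total number $q^d$ of subspaces from \eqref{E:d} proves \eqref{E:g}.
\end{proof}

\subsection{Proof of \eqref{E:main} and Theorem \ref{T:count}}\label{ss:end}
Put
\[
\hE_\gamma=t^{\nn(\gamma)}\E_\gamma,\qquad \hat e_r=t^{\binom r2}e_r,\qquad
G_{\gamma\lambda}=\sum_{\substack{\eta\ge\gamma\\ |\eta|=|\gamma|+|\lambda|}}g_{\gamma\lambda}^{\eta}\,\hE_\eta .
\]
We shall prove that
\begin{equation}\label{E:goal}
G_{\gamma\lambda}=t^{\nn(\lambda)}P_\lambda\,\hE_\gamma .
\end{equation}

First let $\lambda=(1^r)$. The one-row tableau belongs to $\SYT(\lambda';\eta,\gamma)$ exactly when no $j$ is linked, that is, when $\eta=\gamma+\mathbf 1_I$ for some $I$. Its weight is $t^{h-m}$. So by \eqref{E:eps} and \eqref{E:g}, the Pieri rule reads
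\begin{equation}\label{E:column}
\hat e_r\,\hE_\gamma=G_{\gamma,(1^r)} .
\end{equation}

Now let $\lambda$ be any partition of $N$, with conjugate $\lambda'=(\mu_1,\dots,\mu_s)$. Applying \eqref{E:column} $s$ times gives
\[
\hat e_{\mu_1}\cdots\hat e_{\mu_s}\hE_\gamma=\sum_{\eta=\delta^0\ge\delta^1\ge\dots\ge\delta^s=\gamma}\ \Bigl(\prod_{i=1}^sg_{\delta^i,(1^{\mu_i})}^{\delta^{i-1}}\Bigr)\hE_\eta,
\]
where $|\delta^{i-1}|-|\delta^i|=\mu_i$. Give $M_\eta$ the standard shift, and consider chains of subspaces
\begin{equation}\label{E:chain}
0=S_0\subset S_1\subset\dots\subset S_s,\qquad zS_i\subseteq S_{i-1},\qquad \dim S_i/S_{i-1}=\mu_i .
\end{equation}
By Lemma \ref{L:shift}(c) and Proposition \ref{P:count}, applied to each quotient $M_\eta/S_{i-1}$, the product in parentheses counts the chains in which $S_i$ has pivot set $\dg(\eta/\delta^i)$ for all $i$. By Lemma \ref{L:shift}(b), its sum over $\delta^1,\dots,\delta^{s-1}$ counts all chains in which $S_s$ has pivot set $\dg(\eta/\gamma)$. The number of chains \eqref{E:chain} that end in a given stable subspace depends only on $\lambda$ and on the type $\nu$ of that subspace; call it $b_{\lambda\nu}$. Grouping the chains by $S_s$, we obtain
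\begin{equation}\label{E:tri}
\hat e_{\mu_1}\cdots\hat e_{\mu_s}\hE_\gamma=\sum_{\nu\vdash N}b_{\lambda\nu}\,G_{\gamma\nu}.
\end{equation}

In a chain \eqref{E:chain}, $S_i$ lies in the kernel of $z^i$ on $S_s$, which has dimension $\nu'_1+\dots+\nu'_i$. So $b_{\lambda\nu}=0$ unless $\nu'$ dominates $\lambda'$. If $\nu=\lambda$, the kernels themselves form the only chain, so $b_{\lambda\lambda}=1$. The matrix $(b_{\lambda\nu})$ is thus unitriangular, and it does not depend on $\gamma$. Inverting \eqref{E:tri} shows that $G_{\gamma\lambda}=f_\lambda\hE_\gamma$ for a polynomial $f_\lambda$ that does not depend on $\gamma$.

To find $f_\lambda$, take $\gamma=0$, so that $\hE_\gamma=1$. The only subspace with pivot set $\dg(\eta)$ is $M_\eta$, which has type $\lambda(\eta)$ under the standard shift. For $\lambda$ with at most $n$ parts, \eqref{E:PE} now gives
\[
f_\lambda=G_{0,\lambda}=\sum_{\lambda(\eta)=\lambda}\hE_\eta=t^{\nn(\lambda)}P_\lambda .
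\]
This proves \eqref{E:goal}. Substituting \eqref{E:g} turns it into
\[
\E_\gamma P_\lambda=\sum_{\eta\ge\gamma}\ \sum_{T\in\SYT(\lambda';\eta,\gamma)}\wt(T)\,\E_\eta .
\]
Both sides are Laurent polynomials in $t$, and they agree at $t=1/q$ for every prime power $q$. Hence they are equal. By Lemma \ref{L:wt} this is \eqref{E:main}, and \eqref{E:g} then gives Theorem \ref{T:count}. \qed

\begin{example}
Let $\gamma=(1,0)$ and $\eta=(2,1)$, so that $v_1=(1,2)$ and $v_2=(2,1)$, and let $u=(1,1)$. The standard shift sends $u$ to $v_1$ and kills $v_1$ and $v_2$. The subspaces with pivot set $\{v_1,v_2\}$ are spanned by $v_1$ and $v_2+cu$ with $c\in\FF_q$, and all are stable. The type is $(2)$ for the $q-1$ values $c\ne0$, and $(1,1)$ for $c=0$. As $\nn(\eta)=1$, we get $a_{\gamma,(2)}^{\eta}(t)=1-t$ and $a_{\gamma,(1,1)}^{\eta}(t)=1$. This agrees with $\E_{10}P_{2}=\E_{30}+(1-t)\E_{21}+\E_{12}$ and $\E_{10}P_{11}=\E_{21}$.
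\end{example}

\section{Proof of Theorem \ref{T:main}, Part II}\label{S:4}

Positivity and the case $t=0$ both follow once we know that $\inv^*(T)+h-m$ counts coinversion triples. The map $\psi$, Lemma \ref{L:psi} and the first half of the proof of Lemma \ref{L:coinv} follow \cite[Section 4]{DJL}. The second half is a variant of a telescoping sum used for a different basement in \cite[Section 5]{DJL}.

A \emph{filling} $\sigma$ assigns a positive integer to each ordinary box. We extend it by setting $\sigma(i,k)=0$ for $k>\eta_i$ and $\sigma(i,k)=*_i$ for $0\le k\le\gamma_i$, where the \emph{basement symbols} $*_1>\dots>*_n$ exceed all integers. A filling is \emph{non-attacking} if attacking boxes have different entries.

\begin{definition}[Coinversion triple]
For rows $i<j$, write $a_k=\sigma(i,k)$ and $b_k=\sigma(j,k)$. The \emph{triples} in these two rows are
\begin{align*}
&(a_k,b_k,a_{k-1})\quad\text{for }1\le k\le\eta_j, &&\text{if }\eta_i\ge\eta_j\quad\text{(type $A$)},\\
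&(b_{k+1},a_k,b_k)\quad\text{for }0\le k\le\eta_i, &&\text{if }\eta_i<\eta_j\quad\text{(type $B$)}.
\end{align*}
A triple is a \emph{coinversion triple} if it is weakly increasing as written. Let $\coinv(\sigma)$ be the number of coinversion triples over all pairs of rows.
\end{definition}

\begin{definition}[Littlewood-Richardson skew skyline (LRS) tableaux \cite{HLMvW}]
Let $\lambda$ have $l$ nonzero parts. A filling has \emph{filling type} $\lambda^r$ if the letter $l+1-c$ occurs $\lambda_c$ times for $1\le c\le l$, and no other letter occurs. Such a filling is \emph{contre-lattice} if every prefix of $\sigma(v_1)\cdots\sigma(v_N)$ contains $c$ at least as often as $c-1$, for $2\le c\le l$. It is an \emph{LRS tableau} if it is contre-lattice, its rows weakly decrease, and $\coinv(\sigma)=0$.
\end{definition}

An LRS tableau is non-attacking. Indeed, the entries of an attacking pair are consecutive terms of some triple, and the first term of a triple is at most the last. If the two entries were equal, that triple would be weakly increasing.

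For a standard Young tableau $T$ of shape $\lambda'$, let $\psi(T)$ be the filling $v_j\mapsto l+1-\col(j)$. This is the usual encoding of a standard tableau by a lattice word, with the alphabet reversed. So $\psi$ is a bijection onto the contre-lattice fillings of filling type $\lambda^r$.

\begin{lemma}\label{L:psi}
We have $T\in\SYT(\lambda';\eta,\gamma)$ if and only if $\sigma=\psi(T)$ is non-attacking and has weakly decreasing rows. In that case, $m-\inv^*(T)$ is the number of attacking pairs $u\prec v$ with $\sigma(u)>\sigma(v)$.
\end{lemma}

\begin{proof}
Condition (1) of Definition \ref{D:stat} says that $\sigma$ is non-attacking. Assume that it holds. We claim that for entries $i,j$ with $p(j)\le i<j$,
\[
\row(i)<\row(j)\iff\col(i)\ge\col(j)\iff\sigma(v_i)\le\sigma(v_j).
\]
The second equivalence is the definition of $\psi$. If $\col(i)\ge\col(j)$, then $\row(i)<\row(j)$ because $T$ is standard. If $\row(i)<\row(j)$ and $\col(i)<\col(j)$, then the entry directly above $j$ exceeds $i\ge p(j)$, contrary to (1). This proves the claim. For $j$ linked and $i=p(j)$, it shows that condition (2) means that the rows weakly decrease. For $i>p(j)$, it gives the last assertion.
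\end{proof}

\begin{lemma}\label{L:coinv}
For $T\in\SYT(\lambda';\eta,\gamma)$, we have $\inv^*(T)+h-m=\coinv(\psi(T))$.
\end{lemma}

\begin{proof}
Let $\sigma=\psi(T)$. For rows $i<j$, put $s=\min(\eta_i,\eta_j)$ and consider the sequence
\begin{equation}\label{E:zigzag}
b_0,\ a_0,\ b_1,\ a_1,\ \dots,\ b_s,\ a_s,\ b_{s+1}.
\end{equation}
Consecutive terms differ, because $\sigma$ is non-attacking. Let
\[
B_{ij}=\{0\le k\le s: b_{k+1}<a_k<b_k\}.
\]

If $k\in B_{ij}$, then $a_k<b_k$ forces $k>\gamma_i$, and then $b_{k+1}<a_k$ forces $k\ge\gamma_j$. Hence $(i,j,k)\in H$. For any $(i,j,k)\in H$, since $b_{k+1}\le b_k$, exactly one of the following holds:
\[
a_k>b_k,\qquad b_{k+1}>a_k,\qquad k\in B_{ij}.
\]
In the first two cases the two boxes involved are ordinary, and these cases list each attacking pair $u\prec v$ with $\sigma(u)>\sigma(v)$ exactly once. By Lemma \ref{L:psi},
\[
h=m-\inv^*(T)+\sum_{i<j}|B_{ij}| .
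\]

It remains to see that rows $i<j$ contain $|B_{ij}|$ coinversion triples. If $\eta_i<\eta_j$, this is the definition. Suppose that $\eta_i\ge\eta_j$. Mark each pair of consecutive terms of \eqref{E:zigzag} with $+$ if its $a$-term is the larger, and with $-$ otherwise. The first and last marks are $+$, since $a_0>b_0$ and $b_{s+1}=0$. Because rows weakly decrease, the mark can change at $a_k$ only from $-$ to $+$, and it does so exactly when $k\in B_{ij}$. Likewise, it can change at $b_k$ only from $+$ to $-$, and it does so exactly when $a_k<b_k<a_{k-1}$, that is, at a coinversion triple of type $A$. The two kinds of change are equally many.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main}]
By Lemmas \ref{L:wt} and \ref{L:coinv}, both exponents in \eqref{E:main} are nonnegative, so every summand lies in $\NN[t,1-t]$. At $t=0$, the summand of $T$ is $1$ if $\coinv(\psi(T))=0$, and $0$ otherwise. Since LRS tableaux are non-attacking, Lemma \ref{L:psi} shows that $\psi$ maps the tableaux with summand $1$ bijectively onto the LRS tableaux of shape $\eta/\gamma$ and filling type $\lambda^r$. This is Theorem \ref{T:HLMvW}.
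\end{proof}

\section{Final remarks}\label{S:5}

Lemmas \ref{L:wt} and \ref{L:coinv} put the rule in the shorter form
\[
a_{\gamma\lambda}^{\eta}(t)=\sum_{T\in\SYT(\lambda';\eta,\gamma)}t^{\coinv(\psi(T))}\prod_{j:\ \row(j)>\rho_j+1}\bigl(1-t^{\arm_j^*(T)+1}\bigr).
\]
By \eqref{E:prob}, the factor of $j$ in the product, at $t=1/q$, is the conditional probability that $zy_j\notin K_{r-1}$ given $zy_j\in K_r$, where $r=\row(j)$. This explains why powers of $1-t$ appear alongside powers of $t$.

Du, Jin and Lin also deduce from Theorem \ref{T:main} the corresponding rules for quasisymmetric Hall-Littlewood polynomials and for $t$-Demazure characters \cite[Section 5]{DJL}. Those deductions do not involve LLT polynomials, so with the proof above these two rules no longer depend on them either.

\end{document}
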